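\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Voronoi-like Graphs of Arbitrary Cycles: Exact and Deterministic Construction}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{abstract Voronoi diagram, Voronoi-like graph, linear-time algorithm}

\newcommand{\VR}{\mathrm{VR}}
\newcommand{\vld}{\mathcal{V}_l}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}
\maketitle

\begin{abstract}
A Voronoi-like cycle $C$ in an admissible bisector system induces a unique tree or forest, its Voronoi-like graph [Papadopoulou, SoCG'23]. The known expected linear-time algorithm returns this graph when $C$ bounds a Voronoi region. For other cycles it may return the graph of a different cycle, and the general bound for the graph of $C$ itself is quadratic.

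We construct the graph of $C$ itself, deterministically and for every cycle. For a cycle of $n$ arcs, the time is $O(n\log n)$ in any admissible system. It is $O(n)$, which is optimal, when the bisectors come from convex, possibly weighted sites of constant complexity under a strictly convex norm. This includes disjoint line segments, disks, and additively weighted points.
\end{abstract}

\section{Introduction}

A Voronoi diagram whose edges form a tree can often be built in linear time once the cyclic order of its faces is known. Aggarwal et al.~\cite{AGSS89} showed this for points in convex position, and Chew~\cite{Chew90} gave a simpler randomized method. The deterministic algorithm was carried over to abstract Voronoi diagrams in which every site has a single face~\cite{KL94,BKLL18}. Junginger and Papadopoulou~\cite{JP23} allowed repeated sites and obtained site deletion in expected linear time.

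Papadopoulou~\cite{Pap23} placed this last result in a wider setting. A \emph{Voronoi-like cycle} $C$ is a closed curve that looks, near each of its vertices, like the boundary of the Voronoi region of a site $p$. She proved that $C$ induces a unique tree or forest $\vld(C)$ with locally Voronoi vertices. By the algorithmic part of her theorem~\cite[Theorem~13]{Pap23}, $\vld(C)$ can be computed in expected linear time if $C$ bounds a Voronoi region. Otherwise the algorithm yields $\vld(C')$ for some cycle $C'$ enclosed by $C$, which depends on the random choices. She obtains $\vld(C)$ itself in expected linear time under an extra condition on its faces, met in updates of constrained Delaunay triangulations, and in $O(|C|^2)$ time in general~\cite[Lemma~17]{Pap23}. We know of no better general bound. She also asks for deterministic linear-time algorithms.

How fast, then, can one compute the graph of the cycle that is actually given? The difficulty is that a bisector contributing an arc to $C$ may pass through the domain of $C$ elsewhere. Let $p$ be a long segment, let $a,b$ be two distant points, and place many points very close to $p$, on the same side. Their bisectors with $p$ are narrow parabolas. Between any two consecutive ones, a cycle may follow the bisector of $a$ or that of $b$, as it pleases. So its sites need not form a Davenport--Schinzel sequence, and a site of $C$ can be nearer to a vertex of $\vld(C)$ than the three sites defining that vertex. The usual in-circle test can therefore discard correct vertices.

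In this paper we give two deterministic algorithms that compute $\vld(C)$ for every cycle $C$ of $n$ arcs. The first takes $O(n\log n)$ time in any admissible bisector system (Theorem~\ref{thm:abstract}). A linear-time scan assigns to each arc a \emph{cone} of constant complexity, which contains its face and inside which comparisons with its site can be trusted. With these cones, divide and conquer never discards a correct edge.

The second takes $O(n)$ time when the bisectors are defined by distances to convex sites (Theorem~\ref{thm:linear}). Here we use the arcs themselves as weighted sites. For these systems the result removes both the randomization and the substitute cycle $C'$ from Papadopoulou's theorem, at no cost in time. We do not prove a linear bound for all admissible systems.

\section{Preliminaries and definitions}\label{sec:prel}

Let $S$ be a finite set of sites. The bisector $J(a,b)$ separates the open dominance regions $D(a,b)$ and $D(b,a)$, which carry the labels $a$ and $b$. The system is \emph{admissible}~\cite{K89} if the bisectors are unbounded simple curves with finitely many transversal crossings, and if for every $S'\subseteq S$ the regions $\VR(a,S')=\bigcap_{b\in S'\setminus\{a\}}D(a,b)$ are non-empty, path-connected, and have closures that cover the plane. Bisectors involving $b$ are \emph{$b$-related}. Two of them cross at most twice~\cite{K89}. We write $a<_xb$ for $x\in D(a,b)$; with points on bisectors as ties, this is a transitive order~\cite{K89,JP23}.

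As in~\cite{Pap23}, no three $b$-related bisectors share a point. We work in a disk $D_\Gamma$ that contains all crossings and whose boundary $\Gamma$ is crossed twice by each bisector. No cycle of $b$-related bisectors has the label $b$ outside along all its arcs~\cite[Observation~2]{Pap23}. Our constant-time primitive returns the labeled arrangement of $\Gamma$ and a constant number of bisectors related to one site.

A \emph{Voronoi-like cycle} $C$ for a site $p$ is a simple cycle of $n$ arcs of $p$-related bisectors and of $\Gamma$, with the label $p$ inside. Wherever two bisector arcs meet, they coincide locally with edges of the Voronoi diagram of the three sites involved. The open domain of $C$ is $D_C$, and the site of an arc $\alpha\subseteq J(p,s)$ is $s_\alpha=s$. The \emph{Voronoi-like graph} $\vld(C)$ is a graph in $D_C$ on the bisectors of these sites. Its leaves are the vertices of $C$ and points on $\Gamma$-arcs, and near every other vertex it coincides with the Voronoi diagram of three sites. We assume $n\ge3$.

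\begin{theorem}[{\cite[Theorem~13 and Lemma~14]{Pap23}}]\label{thm:pap}
The graph $\vld(C)$ exists and is unique. It is a forest, and a tree if $C$ has no $\Gamma$-arc. It has one face $R(\alpha)$ for each bisector arc $\alpha$, labeled $s_\alpha$ and incident to no other bisector arc.
\end{theorem}

The next lemma is used only in proofs. Analogous drawings are known for cylindrical arrangements of pseudocircles; see~\cite{RFO23}.

\begin{lemma}\label{lem:polar}
For each site $b$ there is a homeomorphism from $\cl{D_\Gamma}$ to the unit disk that takes a point of $\VR(b,S)$ to the center, and under which every $b$-related bisector meets every radius at most once.
\end{lemma}

\begin{proof}
Direct $\Gamma$ and the $b$-related bisectors so that the label $b$ is on the left. A cell of their arrangement with the label $b$ inside along all its edges is a component of some region $\VR(b,S')$. That region is connected and contains $\VR(b,S)$, so the cell is $\VR(b,S)$. From any other cell we can cross an edge towards the label $b$, which reduces the number of sites nearer than $b$. Such steps lead from every cell to a point $o\in\VR(b,S)$. In particular they give a path $\pi$ from $\Gamma$ to $o$.

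There is no clockwise directed cycle. A counterclockwise one cannot be left by such steps, so it encloses $o$ and crosses $\pi$. Cut along $\pi$, and join the cut ends on one side to a source and those on the other side to a sink. We get an acyclic plane graph with one source and one sink, both on the outer face. Such a graph has an equivalent drawing in which all edges run from left to right~\cite{DT88}. Glue the two sides back together and extend the map to the cells.
\end{proof}

We call the resulting polar coordinates $(\theta,r)$ the \emph{$b$-coordinates}. \emph{Right} means increasing $\theta$ and \emph{above} means increasing $r$. Each $J(b,c)$ is the graph of a function of $\theta$, which we extend by the value $1$, and $D(c,b)$ lies above it. The \emph{foot} of a point of $D(p,b)$ is the point of $J(p,b)$ below it.

In $p$-coordinates, $C$ is the graph of a periodic function. In $s_\alpha$-coordinates, $\partial R(\alpha)\setminus\alpha$ is a simple $\theta$-monotone path that leaves one end of $\alpha$ and reaches the other on the upper side of $\alpha$. It cannot do so after an extra full turn. Hence
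\begin{equation}\label{eq:face}
R(\alpha)\subseteq D(p,s_\alpha),\quad\text{and the foot of every point of $R(\alpha)$ lies on $\alpha$.}
\end{equation}

\subparagraph*{The site at infinity.}
We turn $\Gamma$-arcs into ordinary arcs. Take a thin collar $\Gamma\times[0,1]$ inside $\Gamma$, with $t=1$ on $\Gamma$, which the bisectors cross as segments $\{\theta\}\times[0,1]$. Draw the order of the sites along $\Gamma$ as a wiring diagram, that is, choose continuous functions $t_s\colon\Gamma\to(0,1)$ with $t_a(\theta)>t_b(\theta)$ exactly when $a<_\theta b$. Add a site $\infty$ whose bisector $J(s,\infty)$ is the graph of $t_s$, with the label $\infty$ towards $\Gamma$.

The orders $<_x$ remain transitive, related bisectors still cross at most twice, and the primitive extends. We may choose $b$-coordinates in which $J(b,\infty)$ is a circle. The collar, with $r=1-t$, provides $\infty$-coordinates. Replace each $\Gamma$-arc by the corresponding arc of $J(p,\infty)$. Its face is the adjacent part of the domain where $\infty$ is nearer than the former owner.

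Now $\vld(C)$ is a tree with $n$ leaves and $n$ faces, and~\eqref{eq:face} holds for all of them. Its dual is a triangulation $T_C$ of the polygon whose corners are the arcs. It suffices to compute $T_C$, since three sites and their cyclic order determine a Voronoi vertex.

\section{Defining the cone of an arc}\label{sec:cones}

We first show that a site can beat the owner of a face only by way of a piece of its bisector inside $D_C$.

\begin{lemma}\label{lem:foot}
If $x\in R(\gamma)$ and $p<_xb<_xs_\gamma$, then the foot of $x$ in $b$-coordinates lies in $D_C$.
\end{lemma}

\begin{proof}
Move from $x$ down to its foot. Once $b$ is nearer than a site, it stays nearer. When we pass from one face to another, their sites are tied, so $b$ is also nearer than the new owner. At a point of $C$ the owner is tied with $p$, so reaching $C$ would make $b$ strictly nearer than $p$. This does not happen on or above $J(p,b)$.
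\end{proof}

\begin{definition}
A site $g\notin\{p,s_\beta\}$ is a \emph{guard} of the arc $\beta$ if $J(p,g)\cap D(p,s_\beta)$ is disjoint from $D_C$.
\end{definition}

The guards we construct split $s_\beta$ in the sense of~\cite[Definition~16]{Pap23}, but not every splitting site is a guard.

\begin{lemma}\label{lem:guards}
In $O(n)$ time we can choose at most two guards for every arc $\beta$ with the following property. The set of points of $J(p,s_\beta)$ where no chosen guard is strictly nearer than $s_\beta$ has a component $\hat\beta$, which is an arc, such that $\hat\beta\cap\cl{D_C}=\beta$.
\end{lemma}

\begin{proof}
We find the guards on the right; the left side is symmetric. Unroll the $p$-coordinates, take three periods of $C$ ending with an arc whose site is not $\infty$, and prolong that arc to $\Gamma$. This chain is the graph of a function $\kappa$, which we continue by $1$. For an arc $e$ of the chain, let $x_e$ be the abscissa of its right end. Let $\rho_e$ be the lift of its bisector through $e$, extended by $1$; for the site $\infty$ it is periodic. Two distinct lifts cross at most twice.

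We process the arcs from right to left. Each arc $e$ is declared \emph{free}, with $u_e=+\infty$, or receives a later arc $g=g(e)$ and abscissae $x_e\le u_e<v_e$. We maintain the following conditions, the last two for arcs that are not free.
\begin{enumerate}
\item On $(x_e,u_e]$ we have $\rho_e\ge\kappa$, strictly wherever $\rho_e<1$.
\item The graphs of $\rho_g$ and $\rho_e$ cross at $u_e$ and $v_e$, and $\rho_g<\rho_e$ exactly on $(u_e,v_e)$.
\item We have $v_e\le u_g$, and $\rho_g\ge\kappa$ on $[u_e,u_g]$.
\end{enumerate}
The last arc is free. To process $e$, let $g_1$ be its successor, and put $g_{i+1}=g(g_i)$ until a free arc is reached. Put $a_0=x_e$ and $a_i=u_{g_i}$. Define the continuous function $\sigma$ by $\sigma=\rho_{g_i}$ on $[a_{i-1},a_i]$. Conditions~1 and~3 give $\sigma\ge\kappa$. Condition~2 gives, by induction on $i$,
\begin{equation}\label{eq:stair}
\rho_{g_i}\ge\sigma\quad\text{on }[x_e,a_i].
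\end{equation}

Since the vertex at $x_e$ is locally Voronoi, $\rho_e>\sigma$ just to its right. Walk along $\sigma$ to the first $v>x_e$ with $\rho_e(v)=\sigma(v)<1$. If there is none, $e$ is free and condition~1 holds. Otherwise let $v\in(a_{i-1},a_i]$, and set $g(e)=g_i$ and $v_e=v$. We have $\rho_{g_i}<\rho_e$ just left of $v$, while $\rho_{g_i}(x_e)\ge\rho_e(x_e)$ by~\eqref{eq:stair}. So the two graphs also cross at some $u_e\in[x_e,v)$. They have no further crossing, which gives condition~2. Condition~1 follows from the choice of $v$, and condition~3 from~\eqref{eq:stair}.

The arcs passed during the walk never occur in a later $\sigma$, so there are $O(n)$ steps in total. Each takes constant time. Indeed, we can store a lift by its two endpoints on the unrolled $\Gamma$ and propagate these along the chain. They tell which crossings of two bisectors belong to two given lifts.

For an arc $e$ of the first period, $v_e$ comes no later than the next copy of $e$. If $e$ is free, its lift reaches $\Gamma$ before that copy. In this range $\kappa$ describes $C$. By conditions~2 and~3, the site of $g(e)$ is a guard, and condition~1 gives the claim about $\hat\beta$. An arc of the site $\infty$ is never free, because $\sigma$ eventually reaches $1$. Thus $\hat\beta$ is never a closed curve.
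\end{proof}

\begin{definition}
The \emph{cone} $W_\beta$ is the closed set of points that lie, in $s_\beta$-coordinates, on or above $\hat\beta$ and on or below $J(s_\beta,g)$ for each chosen guard $g$.
\end{definition}

A cone is a closed cell in an arrangement of at most three related bisectors.

\begin{lemma}\label{lem:cone}
Let $\alpha,\beta$ be arcs with different sites $a,b$.
\begin{enumerate}
\item $\cl{R(\beta)}\subseteq W_\beta$.
\item If $x\in\cl{R(\alpha)}\cap J(a,b)\cap W_\beta$, then $x\in\cl{R(\beta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item~1, by~\eqref{eq:face} it suffices to exclude a point $x\in R(\beta)$ with $g<_xb$ for a guard $g$. If $p<_xg$, the foot of $x$ in $g$-coordinates lies in $D_C$ by Lemma~\ref{lem:foot}, and $g$ is still nearer than $b$ there. Otherwise move down in $p$-coordinates until reaching $J(p,g)$; this keeps us in $D_C\cap D(p,b)$. Both cases give a point of $J(p,g)\cap D(p,b)\cap D_C$, a contradiction.

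For item~2, suppose first that $x\in\alpha$. Then $x\in J(p,b)$, so $x\in\hat\beta\cap C=\beta$. Otherwise $x\in D_C\cap D(p,b)$. At most two sites are tied with $b$ at $x$. So arbitrarily close to $x$ there are points $x'$, on no bisector, at which $b$ is nearer than these sites. Such a point lies in $W_\beta$, and its owner is $b$ or one of the tied sites. Its foot lies on $\hat\beta$ and thus outside $D_C$. By Lemma~\ref{lem:foot} the owner is $b$. By~\eqref{eq:face} the foot lies on the arc of the face containing $x'$, and this arc must be $\beta$. Hence $x\in\cl{R(\beta)}$.
\end{proof}

\section{The Voronoi-like graph of a cycle in an admissible system}\label{sec:dc}

This section proves our first result.

\begin{theorem}\label{thm:abstract}
For every Voronoi-like cycle $C$ of $n$ arcs in an admissible bisector system, $\vld(C)$ can be computed deterministically in $O(n\log n)$ time.
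\end{theorem}

We use the divide-and-conquer scheme familiar from Delaunay triangulations~\cite{GS85}. Its usual scanning step relies on in-circle tests, so we replace that step by prune and search. The algorithm does not know the coordinates of Lemma~\ref{lem:polar} and cannot compare the angles of arbitrary points.

\begin{lemma}\label{lem:cross}
Let $P$ and $L$ be $\theta$-monotone paths in a cone $W_\alpha$, in the arrangement of $s_\alpha$-related bisectors, with $k$ edges in total. Suppose they share a point $v$ and that, over their common range, $P$ is strictly below $L$ to the left of $v$ and strictly above $L$ to the right of $v$. Then $v$ can be found in $O(k)$ time.
\end{lemma}

\begin{proof}
Left and right refer to the angular range of the cone. The primitive lets us compare two arrangement vertices $y,w\in W_\alpha$ in two situations.

First, they may lie on one bisector. Follow it in its direction from one point to the other and return inside the cone. The starting point is the left one exactly when this loop has winding number zero around $\VR(s_\alpha,S)$.

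Second, $w$ may be a crossing of two bisectors, with $y$ strictly above exactly one of them. The radius through $w$ crosses the cone within the cell at $w$ below both bisectors and the cell at $w$ above both. Neither cell has $y$ in its interior. So any path through $w$ that crosses the cone from bottom to top within these two cells leaves $y$ on the same side as the radius does.

Let $y$ be an inner vertex of $L$. If $y\in P$, then $y=v$. Otherwise the first applicable rule below tells, in $O(k)$ time, on which side of $v$ it lies.
\begin{enumerate}
\item If $L$, at or right of $y$, meets the bisector of the first edge of $P$ at or left of the left end of $P$, answer \emph{left}.
\item If $L$, at or left of $y$, meets the bisector of the last edge of $P$ at or right of the right end of $P$, answer \emph{right}.
\item Mark the edges of $P$ whose bisector passes strictly below $y$. Compare $y$ with each vertex between a marked and an unmarked edge. This selects the maximal run of equally marked edges whose range contains $y$, or the first or last run if $y$ is outside the range of $P$. Answer \emph{left} if the run is marked, and \emph{right} otherwise.
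\end{enumerate}
The first two answers are correct because $v\in P$. If $y$ is in the range of $P$, the third rule tests whether $y$ is above $P$, so it is correct too. If $y$ is left of that range, the rule errs only when the first edge is unmarked. Then $L$ is on or below the bisector of that edge at $y$, and on or above it at the left end of $P$, so rule~1 applies. The case of $y$ right of the range is symmetric.

By symmetry we can also test a vertex of $P$. Test the middle vertex of the longer path and discard the half not containing $v$. The hypothesis is preserved and the total size drops by a constant factor, which gives the bound.
\end{proof}

If the hypothesis fails, the procedure still stops in $O(k)$ time with a constant number of edges, which we check directly.

Number the arcs $1,\dots,n$ counterclockwise, and call a pair $(i,j)$ with $i<j$ \emph{true} if it is an edge of $T_C$. The corresponding edge of $\vld(C)$ has an \emph{inner end}: the vertex of $C$ if $j=i+1$, and otherwise the vertex shared with a face $k$, where $i<k<j$. Its other end is \emph{outer}.

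A \emph{link} of $(i,j)$ is an arc of $J(s_i,s_j)$ inside $W_i\cap W_j$, directed with $s_i$ on its left. By Lemma~\ref{lem:cone}, every edge of $\vld(C)$ is a link, and
\begin{equation}\label{eq:link}
\text{a link of $(i,j)$ meets $\cl{R(i)}\cup\cl{R(j)}$ only on the edge of $(i,j)$, if this pair is true.}
\end{equation}
If the pair is not true, the link misses both closed faces.

\begin{definition}
A \emph{sketch} of an interval $I$ of arcs is a set of non-crossing pairs in $I$, each with a link, satisfying the following.
\begin{enumerate}
\item Every true pair in $I$ is present. Its link starts at the inner end of its edge and contains that edge.
\item For each $i$, the links of the pairs $(i,j)$, by increasing $j$, form a directed path, the \emph{forward path} of $i$. Those of the pairs $(k,i)$, by decreasing $k$, form its \emph{backward path}.
\end{enumerate}
\end{definition}

In $s_i$-coordinates the two paths are monotone, and they start at opposite ends of arc $i$. All pairs of a sketch that are nested in a true pair are true, because the true ones already triangulate that part of the polygon. So the true edges form an initial part of each path. Likewise, a sketch of $[1,n]$ has exactly the pairs of $T_C$. Theorem~\ref{thm:abstract} therefore follows from Lemma~\ref{lem:guards} and the next lemma.

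\begin{lemma}\label{lem:merge}
Sketches of $I_1=[l,m]$ and $I_2=[m+1,r]$ can be merged into a sketch of $I=[l,r]$ in $O(|I|)$ time.
\end{lemma}

\begin{proof}
We keep a \emph{current pair} $(i,j)\in I_1\times I_2$. Initially it is $(m,m+1)$, with the maximal link starting at the common end of these arcs. No other pair has $i$ or $j$ strictly between its members.

\subparagraph*{Closing an arc.}
A \emph{proper meeting} of the links of $(i,j)$ and $(j,j')$ is a common point $z$, the start of neither, with two properties. The links arrive at $z$ along two edges of the Voronoi diagram of the three sites, and the third edge begins with a non-trivial link of $(i,j')$. To \emph{close $j$ at $z$}, cut both links at $z$, delete all pairs $(j,j'')$ with $j''>j'$, and add the new current pair $(i,j')$ with the maximal link starting at $z$. Closing $i$ is symmetric.

Each link $(j,\cdot)$ that is cut or deleted is last on the backward path of its other arc, since no pair spans $j$. Hence closing preserves the paths, the absence of crossings, and the property of the current pair.

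Closing never removes part of a true edge. If $(j,j')$ is not true, no later pair on the forward path of $j$ is true. If it is true and $z$ lies beyond its edge, the next link does not start at the outer end of that edge, so again no later pair is true. If $z$ lies on its edge, then $z\in\cl{R(i)}$ by~\eqref{eq:link}. So $z$ is the outer end and the next neighbor of face $j$ is $i$; once more no later pair is true. Similarly, a true current link is not cut before the outer end of its edge.

\subparagraph*{Phases.}
The degree of an arc is the number of pairs containing it. Suppose $d=\deg i\ge\deg j$; the other case is symmetric. A phase begins by \emph{examining} $j$. That is, it scans the forward path of $j$ for the first proper meeting along the current link and tentatively closes $j$ there. It then examines the new current arc of $I_2$, and so on. It stops when an examined arc has no proper meeting, when the examined arcs have total degree at least $d$, or when the next arc has degree greater than $d$.

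Let $P$ be the tentative forward path of $i$, up to and including its link with the last examined arc. Let $L$ be the backward path of $i$. Run the procedure of Lemma~\ref{lem:cross} on $P$ and $L$. If it finds a proper meeting on the link of $i$ with an examined arc $j^*$, carry out the closings before $j^*$ and then close $i$ at that meeting. Otherwise carry out all tentative closings; in this case the merge ends if the last examined arc had no proper meeting.

\subparagraph*{Correctness.}
The true pairs in $I_1\times I_2$ form a sequence that starts with $(m,m+1)$ and in which consecutive pairs share a triangle of $T_C$. We show that the current pair runs through this whole sequence. What happens afterwards is harmless, as shown above.

Suppose $(i,j^*)$ is true and $j^*$ is examined. By~\eqref{eq:link}, neither $L$ nor the forward path of $j^*$ meets the edge of $(i,j^*)$ before its outer end $v$, and $L$ does not meet the earlier part of $P$. So all closings before $j^*$ are carried out. If the next true pair is $(i,j')$, the examination of $j^*$ finds $v$.

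If the next true pair is $(k,j^*)$, then $P$ and $L$ both contain $v$, and their parts up to $v$ form $\partial R(i)$ minus the arc $i$. By~\eqref{eq:link}, their remaining parts avoid $\cl{R(i)}$. Their common range lies within the range of arc $i$, where these remaining parts must therefore pass strictly above $R(i)$. Thus Lemma~\ref{lem:cross} applies and finds $v$.

\subparagraph*{Time.}
A phase takes $O(d)$ time. If it closes $i$, charge this to $i$. Otherwise, unless it is the last phase, it closes arcs of total degree at least $d$, or it makes an arc of degree greater than $d$ current; charge those arcs. Each arc is closed at most once and becomes current at most once. Only $O(|I|)$ pairs are ever present, so the total is $O(|I|)$.
\end{proof}

\section{Linear time for distance-based systems}\label{sec:linear}

\begin{definition}
An admissible system is \emph{distance-based} if $D(a,b)=\{x:f_a(x)<f_b(x)\}$, where
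\[f_s(x)=w_s+\min_{y\in K_s}\|x-y\|.\]
Here the norm is strictly convex, $w_s$ is a real weight, and $K_s\subseteq\VR(s,S)$ is compact and convex. The norm and the sets $K_s$ are semialgebraic of bounded complexity.
\end{definition}

Examples are disjoint segments, disks, convex polygons of bounded size, and non-dominated additively weighted points, in general position. We use the real RAM, in which semialgebraic problems of constant size take constant time.

\begin{theorem}\label{thm:linear}
For every Voronoi-like cycle $C$ of $n$ arcs in a distance-based system, $\vld(C)$ can be computed deterministically in $O(n)$ time.
\end{theorem}

Let $N$ be a cyclically ordered set. A family of triangulations $T(A)$, one for each polygon $A\subseteq N$, is \emph{coherent} if every edge of $T(A)$ with both ends in $B\subseteq A$ is an edge of $T(B)$. Sides count as edges. The theorem follows from the two lemmas below.

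\subsection{The arcs as sites}

\begin{lemma}\label{lem:coherent}
Let $N$ be the set of arcs of $C$. There is a coherent family with $T(N)=T_C$ in which $T(A)$ can be computed in constant time for sets $A$ of constant size.
\end{lemma}

\begin{proof}
Let $\Gamma$ bound a large square $Q$ containing the sites, and return to the original cycle with its $\Gamma$-arcs. A $\Gamma$-arc is adjacent in $T_C$ to the faces that reach it.

The \emph{$s$-ray} through $x\notin K_s$ starts at the point of $K_s$ nearest to $x$. The convex, $1$-Lipschitz function $f_s$ grows at unit rate along it. By strict convexity of the norm, it does so in no other direction from $x$. Along an $s$-ray, $f_s-f_{s'}$ is non-decreasing. It vanishes at most once: otherwise the ray would overlap an $s'$-ray, and the two functions would agree at a point of $K_s$ or $K_{s'}$. Hence each $p$-ray meets $C$ once. Also, moving back along the $s_\beta$-ray from a point of $\cl{R(\beta)}$, we can leave the face only through $\beta$. We leave through the interior of $\beta$ unless we start at an end of $\beta$.

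\subparagraph*{Weighted arcs.}
Shorten each arc $\beta$ by a small $\varepsilon$ at both ends to a closed arc $\beta'$, and put
\[u_\beta(x)=\min_{y\in\beta'}\bigl(f_p(y)+\|x-y\|\bigr),\qquad x\in Q.\]
This function is $1$-Lipschitz and at least $f_p$. It equals $f_p$ exactly on the \emph{shadow} of $\beta$, which consists of the parts of $p$-rays from $\beta'$ outwards. The shadows are disjoint, and they meet $\Gamma$ in intervals $\Gamma_\beta$ in the cyclic order of the arcs.

With $d$ the distance along $\Gamma$, measured in the norm, put
\[\phi_\beta(\theta)=\min_{y\in\Gamma_\beta}\bigl(f_p(y)+d(\theta,y)\bigr)\ge u_\beta(\theta),\qquad\theta\in\Gamma.\]
On $\Gamma_\beta$ we have $\phi_\beta=f_p<\phi_\gamma$ for all $\gamma\ne\beta$. Let $M$ be twice the length of $\Gamma$. On $Q$, set $h_\beta=u_\beta$ for bisector arcs and $h_\beta=u_\beta+M$ for $\Gamma$-arcs. Attach a collar $\Gamma\times[0,3M]$ outside $Q$, obtaining a disk $\Delta$, and extend $h_\beta$ continuously by
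\[h_\beta(\theta,t)=\min\{h_\beta(\theta),\ \phi_\beta(\theta)+M-t\}.\]
On $\partial\Delta$ the second term is the smaller one.

Call $\alpha,\beta\in A$ \emph{adjacent} if both attain $\min_{\gamma\in A}h_\gamma$ at some point of $\Delta$, and \emph{strictly adjacent} if at some point they are the only two that do. Add a tiny generic constant to each $h_\beta$. Then both relations, being semialgebraic in the constants, are unchanged by further small changes of them. Lowering $h_\alpha$ and $h_\beta$ by the same small amount shows that adjacent arcs are strictly adjacent.

Let $T(A)$ be the adjacency graph. Adjacency is clearly inherited by subsets. For constant $|A|$ it is a semialgebraic condition of constant size. We treat the inverse size of $Q$, then $\varepsilon$, and then the added constants as successively smaller infinitesimals; each test involves only a constant number of them (see~\cite{BPR06}).

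\subparagraph*{The graph $T(A)$ is a triangulation.}
Suppose $\beta$ attains the minimum at $x$. There is a path from $x$ to $\Gamma_\beta\times\{3M\}$ on which $\beta$ keeps attaining the minimum and every strict inequality $h_\beta<h_\gamma$ persists:
\begin{itemize}
\item If $x\in Q$, move straight to a minimizing point of $\beta'$. On the way $h_\beta$ falls at unit rate and no function falls faster. Follow the shadow to $\Gamma_\beta$ and increase $t$. There both terms of $\beta$ are smallest.
\item If $x$ is in the collar and $h_\beta(x)$ equals the first term, decrease $t$ to $0$ and continue as above.
\item Otherwise move $\theta$ to a minimizing point of $\Gamma_\beta$ and then increase $t$. Again $h_\beta$ falls at least as fast as any other function.
\end{itemize}
If two adjacent pairs crossed, strict adjacency would give two disjoint paths across $\Delta$ with interleaved ends. So $T(A)$ is non-crossing.

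Let $X_\beta$ be the closed set where $\beta$ attains the minimum. It meets $\partial\Delta$ in an interval, and it alone covers $\Gamma_\beta\times\{3M\}$. Thus consecutive members of $A$ are adjacent. Suppose an inner face of $T(A)$ has corners $q_1,\dots,q_k$ with $k\ge4$. Take the unions of the sets $X_\beta$ over the four cyclic intervals $[q_1,q_2)$, $[q_2,q_3)$, $[q_3,q_4)$, and $[q_4,q_1)$. These closed sets cover $\Delta$ and contain four consecutive arcs covering $\partial\Delta$. By the Hex lemma, two opposite ones intersect. The resulting edge is a diagonal of the face or crosses one of its sides, a contradiction.

\subparagraph*{The triangulation $T(N)$ is $T_C$.}
Let $F=f_{s_\beta}$ on each $\cl{R(\beta)}$, and $F=f_p$ on the rest of $Q$. This function is continuous and piecewise $1$-Lipschitz, hence $1$-Lipschitz. So $u_\beta\ge F$ for every bisector arc $\beta$. Equality holds at the points of $\cl{R(\beta)}$ whose $s_\beta$-ray passes through $\beta'$.

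Conversely, if $u_\beta(x)=F(x)$, then $F$ grows at unit rate along a segment from $\beta'$ to $x$. Near $\beta'$ the function $F$ is $f_p$ or $f_{s_\beta}$, so the segment follows a $p$-ray or an $s_\beta$-ray. In the first case $x$ lies in the shadow of $\beta$. In the second case $F=f_{s_\beta}$ along the whole segment, so it stays in $\cl{R(\beta)}$.

Take a short segment across the edge between $R(\alpha)$ and $R(\beta)$. For small $\varepsilon$, all other functions exceed $\min(h_\alpha,h_\beta)$ on it, and $h_\alpha-h_\beta$ changes sign. This survives the perturbation, so $\alpha$ and $\beta$ are adjacent. If $R(\alpha)$ reaches a $\Gamma$-arc $\gamma$, take $\theta\in\gamma'$ in the interior of their common boundary. There $\alpha$ has the strictly smallest first term and $\gamma$ the strictly smallest second term, so both attain the minimum at some point $(\theta,t)$. Hence $T_C\subseteq T(N)$. Both are triangulations, so they are equal.
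\end{proof}

\subsection{Computing a coherent triangulation}

The next lemma is the method of Aggarwal et al.~\cite{AGSS89} and of Klein and Lingas~\cite{KL94}. We include a proof because we need it in purely combinatorial form.

\begin{lemma}\label{lem:agss}
In a coherent family whose members of constant size are available in constant time, $T(N)$ can be computed deterministically in $O(|N|)$ time.
\end{lemma}

\begin{proof}
Say that $r$ \emph{kills} a triangle $abc$ if $abc\notin T(\{a,b,c,r\})$. By coherence, $T(A)$ and $T(A\cup\{r\})$ differ only within the polygon formed by $r$ and its neighbors. A triangle of $T(A)$ inside this polygon has all its corners adjacent to $r$, so it is killed. The other triangles are not. Thus the killed triangles, together with the side at which $r$ is inserted, form a subtree $K(r)$ of the dual tree, whose leaves are the sides. We can insert $r$ in time $O(|K(r)|)$.

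\subparagraph*{Merging.}
Given $T(A)$ and $T(B)$ for disjoint sets, we find $T(A\cup B)$ in linear time. Its triangles with corners in both sets form strips that begin at sides of the polygon, and we trace each strip. Let $xy$ be the current edge, with $x\in A$ and $y\in B$. If the next apex lies in $A$, it is a neighbor of $x$ in $T(A)$.

Let $z,z'$ be the first two entries ahead of $xy$ in the neighbor list of $x$. While $y$ kills $xzz'$, the edge $xz$ is not in $T(A\cup B)$, and we delete the entry $z$. When this stops, let $Z$ be the set of entries ahead. If $Z$ is non-empty, $T(Z\cup\{x\})$ is the fan at $x$, and $y$ kills none of its triangles. So $xyz\in T(Z\cup\{x,y\})$, and $z$ is the only possible apex in $A$. We find a candidate in $B$ in the same way, and one more test decides between the two.

We enter the list of the apex at the edge just used. Entries passed over on moving to the next edge cross the new triangle and are deleted too. So all scanning is paid for by deletions. The parts of the polygon outside the strips are copied from $T(A)$ or $T(B)$.

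\subparagraph*{Recursion.}
Divide $N$ into groups of $13$ consecutive elements, and a smaller remainder. For each group $G$, the $3$-colorable graph $T(G)$ has five independent vertices. Color four of them red, avoiding the first element of $G$. Let $B$ be the set of all other elements of $N$, and compute $T(B)$ recursively. No two red elements are consecutive in $N$.

Two red elements $r,r'$ of one group are separated in $T(G)$ by an edge between two neighbors of $r$, which belong to $B$. By coherence, $r$ and $r'$ are not adjacent in $T(B\cup\{r,r'\})$. They are therefore separated there by an edge that survives the insertion of either one. Hence the subtrees $K(r)$ and $K(r')$ of the dual tree of $T(B)$ are disjoint.

For any $D$, a tree of maximum degree three and size $O(|N|)$ can be cut at $O(|N|/D)$ edges into pieces of size at most $D$, each incident to at most three cut edges~\cite{Fre97}. A cut edge separates the red leaves of at most two groups. For a large constant $D$, at least half of the groups have all four red leaves in one piece. In each such group one of the four disjoint subtrees contains no cut edge, and so has size at most $D$.

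Find all red elements with $|K(r)|\le D$ by bounded searches. Greedily select a constant fraction of them whose leaves have pairwise distance greater than $2D+2$. No selected element kills a triangle in or next to the subtree of another, so each can be inserted into $T(B)$ in constant time. Compute the triangulation of the remaining red elements recursively, and merge. For large $|N|$, the two recursive calls have total size at most $(1-c)|N|$ for a constant $c>0$. All other work is linear, so the total time is linear.
\end{proof}

\section{Concluding remarks}

The natural common strengthening of Theorems~\ref{thm:abstract} and~\ref{thm:linear} is a linear bound for every cycle in every admissible system. It remains open, even with randomization. By Lemma~\ref{lem:agss}, it would suffice to extend $T_C$ to a coherent family with constant-time tests. In a distance-based system the function $u_\beta$ provides one, because it continues an arc beyond the range where its site can be trusted. The cones of Section~\ref{sec:cones} identify such a range in any admissible system, but they supply no such continuation.

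\end{document}
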